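\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[utf8]{inputenc}\usepackage[T1]{fontenc}\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\eins}{\mathbf 1}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cstar}{\ensuremath{\mathrm C^*}}
\newcommand{\IG}{\mathbb G}\newcommand{\IC}{\mathbb C}\newcommand{\IZ}{\mathbb Z}
\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}\newcommand{\CH}{\mathcal H}\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}\newcommand{\FC}{\mathfrak C}\newcommand{\FS}{\mathfrak S}
\newcommand{\Iu}{\mathsf u}\newcommand{\Iv}{\mathsf v}
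\newcommand{\sexp}{\sim_{\exp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Sharp uniqueness for $KK^{\IG}$]{The sharp uniqueness theorem for equivariant Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an anchored Cuntz pair of absorbing cocycle representations has trivial class in equivariant $KK$-theory precisely when its two members are asymptotically conjugate via single exponentials $e^{ih_t}$, where $h_t$ is a continuous path of compact self-adjoint operators with $\|h_t\|<\pi$. The constant $\pi$ is optimal. The theorem holds for locally compact groups, where it sharpens results of Gabe--Szab\'o and Szab\'o, and also for locally compact quantum groups and groupoids. We also characterize proper asymptotic unitary equivalence for pairs that are not anchored and for unital pairs.
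\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kasparov's bivariant $K$-theory \cite{Kas88} is defined in terms of homotopy, whereas the classification of \cstar-algebras and their symmetries needs unitaries. Uniqueness theorems are the means of passing from one to the other. In Cuntz's picture, a class in $KK(A,B)$ is given by two $*$-homomorphisms $\phi,\psi:A\to\CM(B\otimes\CK)$ that agree modulo $B\otimes\CK$. Lin \cite{Lin} and Dadarlat--Eilers \cite{DE01,DE02} discovered that if this class vanishes, then $\phi$ and $\psi$ become asymptotically conjugate via unitaries in $\eins+B\otimes\CK$ once a third representation is added to both.

Gabe and Szab\'o \cite{GS} proved this stable uniqueness theorem for actions of second-countable locally compact groups, using Thomsen's description of $KK^G$ by cocycle representations \cite{Th98}. Their result underlies the dynamical Kirchberg--Phillips theorem \cite{GS24}. A version for unitary tensor categories is due to Gir\'on Pacheco, Kitamura and Neagu \cite{GKN}. The strongest result so far for groups is Szab\'o's uniqueness theorem \cite{Sz26}, which answers a question from \cite{CGSTW,STW}: no third representation is needed when the given ones are absorbing. Szab\'o deduces this from the $K_1$-injectivity of Paschke dual algebras.

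These theorems leave two questions. The first is how far from the unit the conjugating unitaries have to be. The second is whether anything similar holds for the other two classical forms of equivariant $KK$-theory, those of Baaj--Skandalis \cite{BS} for quantum groups and of Le Gall \cite{LG} for groupoids. We answer both.

\begin{theoremi}\label{A}
Let $\alpha:G\curvearrowright A$ and $\beta:G\curvearrowright B$ be actions of a second-countable locally compact group, with $A$ separable and $B$ $\sigma$-unital. Let
\[
(\phi,\Iu),(\psi,\Iv):(A,\alpha)\to(\CM(B\otimes\CK),\beta\otimes\id_\CK)
\]
form an anchored Cuntz pair, with $(\phi,\Iu)$ absorbing. Its class in $KK^G(\alpha,\beta)$ vanishes if and only if there is a norm-continuous path $(h_t)_{t\ge0}$ of self-adjoint elements in $B\otimes\CK$ with
\[
h_0=0\qquad\text{and}\qquad\|h_t\|<\pi\quad\text{for all }t,
\]
such that for all $a\in A$ and all compact sets $K\subseteq G$,
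\[
\|\psi(a)-e^{ih_t}\phi(a)e^{-ih_t}\|+\max_{g\in K}\|\Iv_g-e^{ih_t}\Iu_g(\beta\otimes\id_\CK)_g(e^{-ih_t})\|\ \longrightarrow\ 0.
\]
If $(\phi,\Iu)$ is not absorbing, the same holds after adding a suitable third cocycle representation. For no group $G$ can $\pi$ be replaced by a smaller constant, even if one may add an arbitrary third cocycle representation.
\end{theoremi}

Thus the unitaries can be chosen without $-1$ in their spectrum. Optimality comes from an inequality for Hilbert space operators (Proposition \ref{prop:lower}) and is visible already for $A=C[0,1]$ and $B=\IC$.

\begin{theoremi}\label{B}
For separable $A$ and $B$, both characterizations in Theorem \ref{A} remain true when $G$ is replaced by a separable Hopf \cstar-algebra, such as that of a second-countable locally compact quantum group, or by a second-countable locally compact Hausdorff groupoid with Haar system. Absorbing cocycle representations exist in all these cases.
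\end{theoremi}

We are not aware of an earlier uniqueness theorem in this generality, even with stabilization and without a bound, although discrete quantum groups are related to the setting of \cite{GKN}.

Being anchored is necessary for the conclusion of Theorem \ref{A}, but not if the unitary path may start away from the unit. For such paths we find the exact obstruction.

\begin{theoremi}\label{C}
In the setting of Theorem \ref{A} or \ref{B}, assume in the groupoid case that the unit space is compact. Two absorbing cocycle representations forming an arbitrary Cuntz pair are properly asymptotically unitarily equivalent if and only if their unitizations define the zero class in $KK^{\IG}(A^+,B)$. For unital $A$ and unitally absorbing pairs, the same holds with the class in $KK^{\IG}(A,B)$.
\end{theoremi}

The proofs use neither Paschke duality nor the earlier uniqueness theorems, and rest on two observations. The first is that a summand which $\phi$ absorbs ``at infinity'' is absorbed by every compact perturbation of $\phi$ \emph{via the same unitaries}, so it can be cancelled from a Cuntz pair. This alone deduces the group case of Szab\'o's theorem from that of Gabe--Szab\'o in a few lines. The second is that a whole homotopy can be traversed by one application of the bilateral shift, which has a logarithm of norm $\pi$.

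Several ingredients are borrowed. Shifting along a finely subdivided homotopy is an old device; compare Berg's technique \cite{Berg} and Phillips' work \cite{Phi}. Cutting down a logarithm by a quasicentral approximate unit is the idea of \cite[Lemma 4.2]{GS}. Our absorption lemmas adapt arguments of Arveson \cite{Arv}, Kasparov \cite{Kas80}, Thomsen \cite{Th01} and \cite[Section 3]{GS}. The lower bound uses the winding number of Exel--Loring \cite{EL}. For trivial $G$, the bound $\pi$ on the exponential length of individual unitaries can also be extracted from \cite{Sz26}, by replacing $u$ with $u\oplus u^*$ and letting $u^*$ act on a copy of the zero representation. This is not available for unital representations, nor in the presence of a group, where $u^*$ moves the cocycle. We do not treat tensor categories, nor Theorem \ref{C} for non-compact unit spaces.

There are five sections. The first encodes a cocycle representation as one $*$-homomorphism, so that all three kinds of symmetry can be handled together. The second replaces homotopies by norm-continuous ones. The third contains the two observations above, and the fourth connects Kasparov cycles with Cuntz pairs. The main results and the optimality of $\pi$ are proved in the fifth. Numbered references to \cite{GS} follow its arXiv version.

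\section{Preliminaries}

\begin{nota}
Hilbert modules are countably generated. We write $\CL(E,E')$ and $\CK(E,E')$ for the adjointable and the compact operators, and $T\equiv T'$ if $T-T'$ is compact. The symbol $\CU(\eins+\CK(E))$ denotes the unitaries $u\equiv\eins$. Put $E^\infty=\ell^2\otimes E$ and $\CH_B=B^\infty$. For $\sigma$-unital $B$, Kasparov's stabilization theorem \cite{Kas80} says that $E\oplus\CH_B\cong\CH_B$ for every Hilbert $B$-module $E$. We write $E[0,1]=C([0,1],E)$, and a subscript $r\in[0,1]$ indicates the fibre at $r$ of an object over $B[0,1]$.
\end{nota}

\begin{nota}\label{nota:G}
The symbol $\IG$ stands for either of the following.
\begin{itemize}[leftmargin=9mm]
\item[(Q)] A separable Hopf \cstar-algebra $S$ as in \cite{BS}. A $\IG$-algebra $B$ is an $S$-algebra in the sense of that paper. We let $X$ be a point, $D=B\otimes S$ and $\iota(b)=b\otimes\eins$, and $\delta$ is the coaction.
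\item[(G)] A second-countable locally compact Hausdorff groupoid with Haar system and unit space $X$. A $\IG$-algebra $B$ is a $C_0(X)$-algebra with an action as in \cite{LG}. We let $S=C_0(\IG)$ and let $D$ be the pullback of $B$ along the range map. Then $\iota$ is pullback along the range map, and $\delta$ is pullback along the source map followed by the action.
\end{itemize}
A group is an instance of both. In each case $\iota,\delta:B\to\CM(D)$ are non-degenerate $*$-homomorphisms. For a Hilbert $B$-module $E$, put $E_\iota=E\otimes_\iota D$ and $E_\delta=E\otimes_\delta D$, and denote the operators induced by $T$ by $T_\iota$ and $T_\delta$. The algebra $S$ acts non-degenerately on $E_\iota$ and commutes with all $T_\iota$, and $sk_\iota$ is compact for $s\in S$ and $k\in\CK(E)$.

From now on $A$ is a separable and $B$ a $\sigma$-unital $\IG$-algebra. We write $A^+=A+C_0(X)$ for the split extension of $C_0(X)$ by $A$, which is the forced unitization if $X$ is a point. An operator $k$ between Hilbert $B$-modules is \emph{locally compact} if $fk$ is compact for all $f\in C_0(X)$.
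\end{nota}

\begin{defi}
Recall from \cite{BS,LG} that an equivariant structure on $E$ is a unitary $V:E_\delta\to E_\iota$ that satisfies the cocycle identity and
\begin{equation}\label{eq:adm}
sVk_\delta\in\CK(E_\delta,E_\iota),\qquad s\in S,\ k\in\CK(E).
\end{equation}
This last condition is admissibility in case (Q) and is automatic in case (G). A \emph{cocycle representation} of $A$ on $E$ is a pair $(\phi,V)$, where $V$ is an equivariant structure and $\phi:A\to\CL(E)$ is a $C_0(X)$-linear $*$-homomorphism that is equivariant for $V$. Its canonical extension to $A^+$ is denoted by $\phi^+$.
\end{defi}

Cocycle representations admit countable direct sums, and any unitary $u:E\to E'$ transports $(\phi,V)$ to $(\ad(u)\circ\phi,u_\iota Vu_\delta^*)$. If $\IG=G$ is a group and $E=\CH_B$, then $V$ is a strictly continuous cocycle $(\Iu_g)_{g\in G}$ in $\CM(B\otimes\CK)$, and we recover the notion used in \cite{GS}.

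\begin{nota}
Put $P=A^+\oplus M_2(S)$, a separable \cstar-algebra. Put $\hat E=E\oplus E_\iota\oplus E_\delta$, a Hilbert module over $B\oplus D$. An operator $T\in\CL(E,E')$ acts on $\hat E$ as $T\oplus T_\iota\oplus T_\delta$, which we again call $T$. A cocycle representation $(\phi,V)$ determines, and is determined by, the $*$-homomorphism
\[
P\to\CL(\hat E),\qquad (a,(s_{ij}))\mapsto\phi^+(a)\oplus\begin{pmatrix}s_{11}&s_{12}V\\V^*s_{21}&V^*s_{22}V\end{pmatrix}.
\]
\emph{We use the single letter $\phi$ for both the pair and this $*$-homomorphism.} The identification respects direct sums and unitary conjugation. We write $\phi^\infty$ for the infinite repeat and $\phi_\circ$ for $(0,V)$. A relation such as $T\phi\equiv\psi T$ means that $T\phi(x)-\psi(x)T\in\CK(\hat E,\hat E')$ for all $x\in P$. Limits of cocycle representations are taken pointwise in norm on $P$.
\end{nota}

The algebra $P$ is generated by $A^+$ and $S\otimes e_{12}$. Therefore $\phi\equiv\psi$ means that $\phi(a)-\psi(a)$ and $s(V-V')$ are compact for all $a\in A$ and $s\in S$, where $V'$ is the cocycle of $\psi$. Likewise $\phi_t\to\phi$ means that $\|\phi_t(a)-\phi(a)\|\to0$ and $\|s(V_t-V)\|\to0$. For groups, the latter is uniform convergence of the cocycles on compact sets.

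\begin{lemma}\label{lem:basic}
Let $\phi$ and $\psi$ be cocycle representations on $E$ and $E'$, with cocycles $V$ and $V'$.
\begin{enumerate}
\item If $k\in\CL(E',E)$ is locally compact, then $\phi(x)k$ is compact for all $x\in P$.
\item For $T\in\CL(E,E')$ put $\partial T=T_\iota-V'T_\delta V^*$. Then $T\phi\equiv\psi T$ if and only if $T\phi(a)-\psi(a)T$, $s(\partial T)$ and $(\partial T)s$ are compact for all $a\in A$ and $s\in S$.
\item $\CK(E)$ has an increasing approximate unit $(e_n)$ of positive contractions with $\|[e_n,\phi(x)]\|\to0$ for all $x\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For compact $k$, factor $k=k_1k_2$ with $k_1\in\CK(E)$, and use \eqref{eq:adm} and the compactness of $s(k_1)_\iota$. In case (G), a dense set of elements $x$ satisfies $\phi(x)=\phi(x)f$ for some $f\in C_c(X)$, which gives the general case.

(ii) The four matrix entries of $T\phi(x)-\psi(x)T$ on $E_\iota\oplus E_\delta$ are $0$, $s_{12}(\partial T)V$, $-V'^*(\partial T)s_{21}$ and $V'^*(s_{22}(\partial T)-(\partial T)s_{22})V$.

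(iii) This is Arveson's argument \cite{Arv}. An increasing approximate unit $(d_n)$ of $\CK(E)$ tends to $\eins$ pointwise on $\hat E$. By (i), $[d_n,\phi(x)]$ is a bounded sequence in $\CK(\hat E)$. It tends to zero strictly, hence weakly. By the Hahn--Banach theorem and the separability of $P$, suitable convex combinations of consecutive disjoint blocks of $(d_n)$ have the required property.
\end{proof}

\begin{defi}
A class $\FC$ of cocycle representations is \emph{$\sigma$-additive} if it is closed under countable direct sums and unitary equivalence. A \emph{Cuntz pair} consists of two cocycle representations $\phi\equiv\psi$ on the same module $E$. Its class $[\phi,\psi]\in KK^\IG(A,B)$ is that of the cycle $\big(E\oplus E,\phi\oplus\psi,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\big)$. The same cycle defines $[\phi^+,\psi^+]\in KK^\IG(A^+,B)$.

For $\phi,\psi\in\FC$, we call the pair \emph{null-homotopic in $\FC$}, written $\phi\simeq_\FC\psi$, if there are $\kappa\in\FC$ on a module $F$ and a Cuntz pair $(\Phi,\Psi)$ on $(E\oplus F)[0,1]$ with all fibres in $\FC$ such that
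\[
\Phi_0=\phi\oplus\kappa,\qquad\Psi_0=\psi\oplus\kappa,\qquad\Phi_1=\Psi_1.
\]
We omit $\FC$ when it is the class of all cocycle representations. The pair is \emph{anchored} if $\phi_\circ\simeq\psi_\circ$.
\end{defi}

For groups, these are the Cuntz pairs and anchored pairs of \cite[Definitions 1.5 and 1.11]{GS}. Indeed, norm-continuity of $g\mapsto\Iu_g-\Iv_g$ is automatic by \cite[Proposition 6.9]{Sz21}, and adding $(\kappa,\kappa)$ does not change the homotopy class by \cite[Lemma 1.10]{GS}.

\begin{defi}
Two cocycle representations $\phi,\psi$ on $E$ are \emph{properly asymptotically unitarily equivalent} if $\ad(u_t)\circ\phi\to\psi$ for a norm-continuous path $(u_t)_{t\ge0}$ in $\CU(\eins+\CK(E))$. They are \emph{strongly} so if one can take $u_0=\eins$. We write $\phi\sexp\psi$ if one can take $u_t=e^{ih_t}$ for a norm-continuous self-adjoint path $h_t\in\CK(E)$ with $h_0=0$ and $\|h_t\|<\pi$.
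\end{defi}

\begin{defi}
Let $\phi$ and $\lambda$ be cocycle representations on $E$ and $F$. We say that $\phi$ \emph{absorbs} $\lambda$ if there is an isometry $Y\in\CL(F^\infty,E)$ with $Y\lambda^\infty\equiv\phi Y$. We call $\phi\in\FC$ \emph{absorbing in $\FC$} if it absorbs every member of $\FC$.
\end{defi}

The terms \emph{absorbing} and \emph{unitally absorbing} refer to the classes of all, respectively all unital, cocycle representations. For groups this is the usual notion, by \cite[Lemma 3.11]{GS}. The next lemma is a variant of \cite[Lemma 3.8]{GS}. What matters for us is that the unitary depends only on the isometry.

\begin{lemma}\label{lem:W}
Let $y\in\CL(F^\infty,E)$ be an isometry. Let $j:F\to F^\infty$ be the first inclusion and $\tau$ the unilateral shift on $F^\infty$. Then
\[
W(y):E\oplus F\to E,\qquad(\eta,\zeta)\mapsto\eta+y(\tau-\eins)y^*\eta+yj\zeta
\]
is unitary. For any cocycle representations $\chi$ on $E$ and $\kappa$ on $F$, put $d(x)=y\kappa^\infty(x)-\chi(x)y$. Then
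\[
\|W(y)(\chi\oplus\kappa)(x)-\chi(x)W(y)\|\le3\|d(x)\|+2\|d(x^*)\|,
\]
and the operator on the left is compact if $d(x)$ and $d(x^*)$ are.
\end{lemma}
\begin{proof}
The map $W(y)$ is the identity on $(\eins-yy^*)E$. On $yF^\infty\oplus F$ it corresponds to the unitary $(\tau,j):F^\infty\oplus F\to F^\infty$. Since $\tau$ commutes with $\kappa^\infty$ and $j\kappa=\kappa^\infty j$, the operator in question is the row
\[
\big(\,d(x)(\tau-\eins)y^*-y(\tau-\eins)d(x^*)^*,\ \ d(x)j\,\big).\qedhere
\]
\end{proof}

\section{From homotopy to stable norm homotopy}

A cocycle representation over $B[0,1]$ varies only strictly continuously along the interval. In this section we gain norm-continuity at the cost of a direct summand. We use the same symbol for a cocycle representation over $B$ and its constant extension over $B[0,1]$.

\begin{lemma}\label{lem:patch}
Let $\Psi$ be a cocycle representation on $E[0,1]$ and $\FS$ a set of cocycle representations on $E$. Suppose that for all $r\in[0,1]$, $k\in\CK(E)$, $\eps>0$ and all finite sets $\CF\subset P$, some $\rho\in\FS$ satisfies
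\[
\|k(\Psi_r(x)-\rho(x))k\|<\eps,\qquad x\in\CF.
\]
Then there are a countable direct sum $\lambda$ of members of $\FS$, on a module $F$, and an isometry $y\in\CL(E[0,1],F[0,1])$ with $y\Psi\equiv\lambda y$.
\end{lemma}
\begin{proof}
Let $(x_i)$ be dense in $P$. Apply Lemma \ref{lem:basic}(iii) over $B[0,1]$ and put $e_0=0$. After passing to a subsequence, the elements $f_n=(e_n-e_{n-1})^{1/2}$ satisfy $\|[\Psi(x_i),f_n]\|\le2^{-n}$ for $i\le n$. Moreover $\sum_nf_n^2=\eins$ strictly.

For $\rho\in\FS$, the operator $f_n(\Psi(x_i)-\rho(x_i))f_n$ is compact, so its fibres depend norm-continuously on $r$. By compactness of $[0,1]$, for each $n$ there are finitely many $\rho_{n,m}\in\FS$ and functions $g_{n,m}\in C[0,1]_+$ with $\sum_mg_{n,m}^2=1$ and
\[
\Big\|\sum_mg_{n,m}^2f_n\big(\rho_{n,m}(x_i)-\Psi(x_i)\big)f_n\Big\|\le2^{-n},\qquad i\le n.
\]
Let $\lambda=\bigoplus_{n,m}\rho_{n,m}$, and define the isometry $y$ by $y\xi=(g_{n,m}f_n\xi)_{n,m}$. Then
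\[
y^*\lambda(x_i)y-\Psi(x_i)=\sum_n\Big(\sum_mg_{n,m}^2f_n\big(\rho_{n,m}(x_i)-\Psi(x_i)\big)f_n+f_n[\Psi(x_i),f_n]\Big).
\]
The right side is a norm-convergent series of compact operators. Hence $y^*\lambda y\equiv\Psi$. For $d=y\Psi(x)-\lambda(x)y$, expanding $d^*d$ now gives $d^*d\equiv0$, so $d$ is compact.
\end{proof}

\begin{cor}\label{cor:exist}
If $B$ is separable, then every $\sigma$-additive class $\FC$ with a member on $\CH_B$ has an absorbing element on $\CH_B$.
\end{cor}
\begin{proof}
The algebra $\CK(\hat\CH_B)$ is separable. So the members of $\FC$ on $\CH_B$ have a countable subset $\FS$ that is dense for the pseudometrics $\|k(\rho(x)-\rho'(x))k\|$. Let $\theta=\bigoplus_{\rho\in\FS}\rho^\infty$. Given $\kappa\in\FC$, the stabilization theorem shows that $\kappa^\infty$ is a direct summand of some $\Psi\in\FC$ on $\CH_B$. Apply Lemma \ref{lem:patch} to the constant family $\Psi$ and evaluate at $0$. The resulting $\lambda$ is a direct summand of $\theta$, so $\theta$ absorbs $\kappa$.
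\end{proof}

\begin{defi}
A \emph{norm homotopy in $\FC$} is a point-norm continuous path $(\rho_r)_{r\in[0,1]}$ of members of $\FC$ on one module, such that $\rho_r\equiv\rho_0$ for all $r$.
\end{defi}

\begin{lemma}\label{lem:straight}
Let $\FC$ be $\sigma$-additive and $(\Phi,\Psi)$ a Cuntz pair on $E[0,1]$ with fibres in $\FC$. Suppose that $\Psi_1=\ad(w)\circ\Phi_1$ for some $w\in\CU(\eins+\CK(E))$. Then there are $\lambda\in\FC$ on a module $F$ and $w'\in\CU(\eins+\CK(F\oplus E))$ such that $\lambda\oplus\Phi_0$ is norm homotopic in $\FC$ to $\ad(w')\circ(\lambda\oplus\Psi_0)$. If $w=\eins$, then $w'=\eins$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:patch} to $\Psi^\infty$, with $\FS$ the set of its fibres. We obtain $\lambda\in\FC$ and an isometry $y$ with $y\Psi^\infty\equiv\lambda y$. By Lemma \ref{lem:W}, the unitary $W=W(y):(F\oplus E)[0,1]\to F[0,1]$ satisfies
\[
\ad(W)\circ(\lambda\oplus\Phi)\equiv\ad(W)\circ(\lambda\oplus\Psi)\equiv\lambda.
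\]
Now $\lambda$ is constant, and compact operators over the interval are norm-continuous families. So with $Z_r=W_0^*W_r$, the paths
\[
\Phi'_r=\ad(Z_r)\circ(\lambda\oplus\Phi_r),\qquad\Psi'_r=\ad(Z_r)\circ(\lambda\oplus\Psi_r)
\]
are norm homotopies in $\FC$ with $\Phi'_r\equiv\Psi'_r$. Put $w'=Z_1(\eins\oplus w^*)Z_1^*$, so that $\ad(w')\circ\Psi'_1=\Phi'_1$. Follow $\Phi'_r$ from $0$ to $1$, and then $\ad(w')\circ\Psi'_r$ from $1$ to $0$. By Lemma \ref{lem:basic}(i), this is a norm homotopy.
\end{proof}

\begin{prop}\label{prop:norm}
Let $\FC$ be $\sigma$-additive and $\phi,\psi\in\FC$. Then $\phi\simeq_\FC\psi$ if and only if $\phi\oplus\kappa$ and $\psi\oplus\kappa$ are norm homotopic in $\FC$ for some $\kappa\in\FC$. In particular, $\simeq_\FC$ is an equivalence relation that is unaffected by adding or removing a common direct summand from $\FC$.
\end{prop}
\begin{proof}
The ``only if'' part is Lemma \ref{lem:straight} with $w=\eins$. Conversely, let $(\rho_r)$ be a norm homotopy with cocycles $V_r$. As $sV_r$ is norm-continuous for all $s\in S$, the unitaries $V_r^*$, and hence also $V_r$, are pointwise continuous in $r$. They therefore define a unitary over $D[0,1]$, which satisfies \eqref{eq:adm}. The cocycle identity and equivariance can be checked fibrewise. Thus $(\rho_r)$ is a cocycle representation over $B[0,1]$, and it forms a Cuntz pair with the constant family $\rho_1$.
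\end{proof}

\section{Cancellation and conjugation by exponentials}

We first show that absorbed summands can be cancelled. We allow the summand to depend on the asymptotic parameter.

\begin{lemma}\label{lem:cancel}
Let $\phi$ be a cocycle representation on $E$ that absorbs a cocycle representation $\lambda$ on $F_1$. Let $(\kappa_t)_{t\ge1}$ be cocycle representations on $F$, and $v_t\in\CL(F,F_1)$ a norm-continuous path of isometries with
\begin{equation}\label{eq:v}
\lim_{t\to\infty}\|v_t\kappa_t(x)-\lambda(x)v_t\|=0,\qquad x\in P.
\end{equation}
Then there is a norm-continuous path of unitaries $W_t:E\oplus F\to E$ such that
\[
\ad(W_t)\circ(\chi\oplus\kappa_t)\to\chi\qquad\text{for every cocycle representation }\chi\equiv\phi.
\]
\end{lemma}
\begin{proof}
Since $\ell^2\cong\ell^2\otimes\ell^2$, there is an isometry $Y:\ell^2\otimes\ell^2\otimes F_1\to E$ with $Y(\eins\otimes\eins\otimes\lambda)\equiv\phi Y$. Choose a norm-continuous path of unit vectors $\zeta_t\in\ell^2$ tending weakly to zero, and view them as isometries $\IC\to\ell^2$. Put $y_t=Y(\zeta_t\otimes\eins\otimes v_t):F^\infty\to E$. For $\chi\equiv\phi$ and $x\in P$, the operator $k=Y(\eins\otimes\eins\otimes\lambda(x))-\chi(x)Y$ is compact, and
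\[
y_t\kappa_t^\infty(x)-\chi(x)y_t=Y\big(\zeta_t\otimes\eins\otimes(v_t\kappa_t(x)-\lambda(x)v_t)\big)+k(\zeta_t\otimes\eins\otimes v_t).
\]
The first term tends to zero by \eqref{eq:v}. So does the second, because $k$ is compact and $(\zeta_t\otimes\eins\otimes\eins)^*\to0$ pointwise. By Lemma \ref{lem:W}, the path $W_t=W(y_t)$ works. It does not depend on $\chi$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\FC$ be $\sigma$-additive and $\phi\simeq_\FC\psi$ on $E$. Then there are $\lambda\in\FC$, cocycle representations $(\kappa_t)_{t\ge1}$ on a module $F$, a norm-continuous path of isometries $v_t$ satisfying \eqref{eq:v}, and a norm-continuous self-adjoint path $h_t\in\CK(E\oplus F)$ with $\|h_t\|<\pi$, such that
\[
\lim_{t\to\infty}\|e^{ih_t}(\phi\oplus\kappa_t)(x)e^{-ih_t}-(\psi\oplus\kappa_t)(x)\|=0,\qquad x\in P.
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:norm}, there is a norm homotopy $(\rho_r)$ in $\FC$ from $\phi\oplus\kappa$ to $\psi\oplus\kappa$, on a module $E'=E\oplus F_0$. Let $\omega_x$ be the modulus of continuity of $r\mapsto\rho_r(x)$.

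\emph{Step 1: The shift.} For $t\ge1$ and $n\in\IZ$, put
\[
f_t(n)=\begin{cases}n/t&,\quad0\le n\le t\\1&,\quad\text{otherwise.}\end{cases}
\]
Let $f'_t$ agree with $f_t$, except that $f'_t(0)=1$. On $\ell^2(\IZ)\otimes E'$ consider
\[
\Pi_t=\bigoplus_{n\in\IZ}\rho_{f_t(n)},\qquad\Pi'_t=\bigoplus_{n\in\IZ}\rho_{f'_t(n)}.
\]
Split off the copy of $E$ at $n=0$ and call its complement $F$. Then
\[
\Pi_t=\phi\oplus\kappa_t,\qquad\Pi'_t=\psi\oplus\kappa_t,\qquad\text{where }\kappa_t=\kappa\oplus\bigoplus_{n\ne0}\rho_{f_t(n)}.
\]
Let $U$ be the bilateral shift on $\ell^2(\IZ)$ that raises the index. Since $|f_t(n-1)-f'_t(n)|\le1/t$ for all $n$, we have
\begin{equation}\label{eq:shift}
\|(U\otimes\eins)\Pi_t(x)(U\otimes\eins)^*-\Pi'_t(x)\|\le\omega_x(1/t)\to0.
\end{equation}

\emph{Step 2: Cutting down the logarithm.} Borel functional calculus gives $U=e^{iH}$ with $H=H^*$ and $\|H\|\le\pi$. Let $q_m$ be the projection onto the coordinates $|n|\le m$. Interpolate the operators $(1-\frac1m)q_mHq_m$ linearly in $m$. This gives a norm-continuous path of finite rank self-adjoint operators of norm less than $\pi$. It converges strongly to $H$, so its exponentials converge strongly to $U$. Let $p_t$ be the projection onto the coordinates $0\le n\le t$. Running through the path fast enough, we obtain a norm-continuous path $H_t$ with
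\[
\|H_t\|<\pi,\qquad\|(e^{iH_t}-U)p_t\|\to0.
\]
Lemma \ref{lem:basic}(iii) and linear interpolation give a norm-continuous approximate unit $(e_t)$ of positive contractions in $\CK(E')$ with $\|[e_t,\rho_1(x)]\|\to0$. Define
\[
h_t=H_t\otimes e_t\in\CK(\ell^2(\IZ)\otimes E'),\qquad u_t=e^{ih_t}.
\]
Then $\|h_t\|<\pi$. Write $\Pi_t(x)=\eins\otimes\rho_1(x)+\Delta_t(x)$. The first summand commutes with $U\otimes\eins$, and
\begin{equation}\label{eq:comm}
\|[u_t,\eins\otimes\rho_1(x)]\|\le\|[h_t,\eins\otimes\rho_1(x)]\|\le\pi\|[e_t,\rho_1(x)]\|\to0.
\end{equation}
The second summand is diagonal and supported under $p_t\otimes\eins$. Its entries lie in the norm-compact set $\{\rho_r(x)-\rho_1(x)\}_{r}\subset\CK(\hat E')$. Hence $\|(\eins\otimes(\eins-e_t))\Delta_t(x)\|\to0$. As $h_t$ and $H_t\otimes\eins$ commute, $u_t-e^{iH_t}\otimes\eins$ is a contraction times $H_t\otimes(e_t-\eins)$. Thus
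\[
\|(u_t-U\otimes\eins)\Delta_t(x)\|\le\pi\|(\eins\otimes(\eins-e_t))\Delta_t(x)\|+2\|x\|\,\|(e^{iH_t}-U)p_t\|\to0.
\]
Applying this to $x$ and $x^*$ and using \eqref{eq:comm}, we get
\[
\|u_t\Pi_t(x)u_t^*-(U\otimes\eins)\Pi_t(x)(U\otimes\eins)^*\|\to0.
\]
Together with \eqref{eq:shift}, this is the asserted limit.

\emph{Step 3: Embedding $\kappa_t$ into a fixed representation.} The open sets $\{(t,r):|r-r'|<1/t\}$, for $r'\in[0,1]$, cover $[1,\infty)\times[0,1]$. So there is a locally finite sequence of continuous functions $g_m\ge0$ on this space, and points $r_m\in[0,1]$, such that $\sum_mg_m^2=1$ and $|r-r_m|<1/t$ whenever $g_m(t,r)\ne0$. Put $\mu=\bigoplus_m\rho_{r_m}$. The isometries $v(t,r):\xi\mapsto(g_m(t,r)\xi)_m$ on $E'$ depend norm-continuously on $(t,r)$ and satisfy
\[
\|v(t,r)\rho_r(x)-\mu(x)v(t,r)\|\le\omega_x(1/t).
\]
Let $\lambda=\kappa\oplus\bigoplus_{n\neq0}\mu\in\FC$ and $v_t=\eins_{F_0}\oplus\bigoplus_{n\ne0}v(t,f_t(n))$. Then \eqref{eq:v} holds. The path $v_t$ is norm-continuous, because $|f_t(n)-f_{t'}(n)|\le|t-t'|$ for all $n$ and $v$ is uniformly continuous on compact sets.
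\end{proof}

\begin{theorem}\label{thm:core}
Let $\FC$ be $\sigma$-additive and $\phi\simeq_\FC\psi$. Then there is $\lambda\in\FC$ such that $\phi\oplus\theta\sexp\psi\oplus\theta$ whenever $\phi\oplus\theta$ absorbs $\lambda$. Here $\theta$ may act on the zero module.
\end{theorem}
\begin{proof}
Take $\lambda,\kappa_t,v_t,h_t$ from Lemma \ref{lem:shift}, and extend $h_t$ by zero on the module of $\theta$. Apply Lemma \ref{lem:cancel} to $\phi\oplus\theta$, and use its conclusion for both $\chi=\phi\oplus\theta$ and $\chi=\psi\oplus\theta$. The operators $h'_t=W_th_tW_t^*$ form a norm-continuous compact self-adjoint path of norm less than $\pi$. Up to errors that vanish in point-norm as $t\to\infty$,
\begin{align*}
\ad(e^{ih'_t})\circ(\phi\oplus\theta)&\approx\ad(W_te^{ih_t})\circ(\phi\oplus\theta\oplus\kappa_t)\\
&\approx\ad(W_t)\circ(\psi\oplus\theta\oplus\kappa_t)\approx\psi\oplus\theta.
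\end{align*}
Finally put $h'_t=th'_1$ for $0\le t\le1$.
\end{proof}

\begin{cor}\label{cor:class}
Let $\FC$ be $\sigma$-additive and $\phi,\psi\in\FC$, with $\phi$ absorbing in $\FC$. The following are equivalent.
\begin{enumerate}
\item $\phi\simeq_\FC\psi$.
\item $\phi\sexp\psi$.
\item $\phi$ and $\psi$ are strongly asymptotically unitarily equivalent.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:core} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If $u_t$ witnesses (iii), then the path $\ad(u_t)\circ\phi$, completed by $\psi$ at $t=\infty$, is a norm homotopy in $\FC$ by Lemma \ref{lem:basic}(i).
\end{proof}

Since $\FC$ is arbitrary, the implication (iii)$\Rightarrow$(ii) also adds the bound $\pi$ to the nuclear and ideal-related uniqueness theorems in \cite{Sz26}.

\section{From Kasparov cycles to Cuntz pairs}

For groups, Proposition \ref{prop:KK} below follows from Thomsen's theorem \cite{Th98}; see \cite[Proposition 1.12]{GS}. We give an argument that covers (Q) and (G). In this section and the next, $B$ is separable unless $\IG$ is a group.

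We need two facts from \cite{Kas88,BS,LG}. First, $KK^\IG$ consists of homotopy classes of cycles, and it has a bilinear, associative, functorial Kasparov product. Second, consider a non-degenerate representation of $A^+$ on a graded equivariant module, and an odd self-adjoint operator $\CF$. These form a cycle precisely when $[\CF,a]$ is compact for all $a\in A$, $\eins-\CF^2$ is locally compact, and $s(\partial\CF)$ is compact for all $s\in S$.

\begin{lemma}\label{lem:split}
If $(\phi,\psi)$ is anchored and $[\phi,\psi]=0$, then $[\phi^+,\psi^+]=0$.
\end{lemma}
\begin{proof}
This is the usual argument for split exactness. Let $j:A\to A^+$, $\eta:C_0(X)\to A^+$ and $q:A^+\to C_0(X)$ be the canonical maps. On the module $A$, the multiplication action of $A^+$ and its composition with $\eta q$ form a Cuntz pair. Let $\sigma\in KK^\IG(A^+,A)$ be its class. The same two actions on $\{\xi\in A^+[0,1]:\xi(0)\in A\}$ give a homotopy showing that $j_*\sigma=1-[\eta q]$. Hence every $\xi\in KK^\IG(A^+,B)$ satisfies
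\[
\xi=\sigma\otimes_Aj^*\xi+q^*\eta^*\xi.
\]
For $\xi=[\phi^+,\psi^+]$ we have $j^*\xi=[\phi,\psi]=0$. Also $\eta^*\xi=0$, as this class depends only on the null-homotopic pair $(\phi_\circ,\psi_\circ)$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $(\phi,\psi)$ be a Cuntz pair on $\CH_B$ with $[\phi^+,\psi^+]=0$. Then there are cocycle representations $\Pi^0,\Pi^1$ and a contraction $T$, all on $\CH_B[0,1]$, such that:
\begin{enumerate}
\item $T\Pi^0\equiv\Pi^1T$ and $T\Pi^0_\circ\equiv\Pi^1_\circ T$;
\item $\eins-T^*T$ and $\eins-TT^*$ are locally compact;
\item $T_0$ is unitary, and the pair $(\Pi^0_0,\ad(T_0^*)\circ\Pi^1_0)$ is unitarily equivalent to $(\phi\oplus\phi,\psi\oplus\phi)$;
\item $T_1$ is unitary, and $\Pi^0_1=\ad(T_1^*)\circ\Pi^1_1$.
\end{enumerate}
If $X$ is compact and $A,\phi,\psi$ are unital, then it suffices to assume $[\phi,\psi]=0$, and $\Pi^0,\Pi^1$ can be chosen unital.
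\end{lemma}
\begin{proof}
There is an $(A^+,B[0,1])$-cycle $(\CE^0\oplus\CE^1,\Pi^0\oplus\Pi^1,\CF)$ whose fibre at $0$ is the cycle of $(\phi^+,\psi^+)$ and whose fibre at $1$ is zero. The subalgebra $C_0(X)\subseteq A^+$ acts as $f\mapsto fp$ for an even invariant projection $p$. After compressing by $p$, the representation is non-degenerate. Replace $\CF$ by $g(\frac12(\CF+\CF^*))$, where $g(t)=\max(-1,\min(t,1))$. This is a locally compact perturbation, so we still have a cycle. Neither step changes the two end fibres.

Now $\CF=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$ for a contraction $T:\CE^0\to\CE^1$. By Lemma \ref{lem:basic}(ii), the conditions for a cycle give (i) and (ii). Add the constant family $\phi$ to both $\Pi^0$ and $\Pi^1$, and the identity to $T$. The stabilization theorem identifies both modules with $\CH_B[0,1]$, and we transport all structure along these identifications. Then (iii) and (iv) hold. In the unital case, argue in the same way with $A$ in place of $A^+$.
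\end{proof}

\begin{prop}\label{prop:KK}
A Cuntz pair $(\phi,\psi)$ on $\CH_B$ is null-homotopic if and only if it is anchored and $[\phi,\psi]=0$.
\end{prop}
\begin{proof}
A null-homotopy gives a homotopy of cycles that ends in a degenerate cycle. Forgetting the action of $A$ gives a null-homotopy of $(\phi_\circ,\psi_\circ)$. This proves the ``only if'' part.

For the converse, apply Lemmas \ref{lem:split} and \ref{lem:T}, and form the unitary
\[
R=\begin{pmatrix}T&-(\eins-TT^*)^{1/2}\\(\eins-T^*T)^{1/2}&T^*\end{pmatrix}.
\]
Its off-diagonal entries are locally compact. So Lemma \ref{lem:basic}(i) and Lemma \ref{lem:T}(i) show that
\[
\Pi^0\oplus\Pi^1_\circ\ \equiv\ \ad(R^*)\circ(\Pi^1\oplus\Pi^0_\circ).
\]
At $r=0,1$ we have $R_r=T_r\oplus T_r^*$. Hence the two sides agree at $1$. At $0$ they form the pair $(\phi\oplus\psi_\circ,\psi\oplus\phi_\circ)$, up to unitary equivalence and a common summand. Since the original pair is anchored, we obtain
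\[
\phi\oplus\psi_\circ\ \simeq\ \psi\oplus\phi_\circ\ \simeq\ \psi\oplus\psi_\circ.
\]
By Proposition \ref{prop:norm}, $\phi\simeq\psi$.
\end{proof}

\section{The sharp uniqueness theorem}

The next theorem contains the characterizations in Theorems \ref{A} and \ref{B}. The existence statement in Theorem \ref{B} is Corollary \ref{cor:exist}.

\begin{theorem}\label{thm:main}
Let $\IG$ be as in Notation \ref{nota:G}, and let $A$ and $B$ be separable $\IG$-algebras. If $\IG$ is a group, $B$ need only be $\sigma$-unital. For a Cuntz pair $(\phi,\psi)$ on $\CH_B$, the following are equivalent.
\begin{enumerate}
\item The pair is anchored and $[\phi,\psi]=0$ in $KK^\IG(A,B)$.
\item The pair is null-homotopic.
\item $\phi\oplus\theta\sexp\psi\oplus\theta$ for some cocycle representation $\theta$.
\item $\phi\oplus\theta$ and $\psi\oplus\theta$ are strongly asymptotically unitarily equivalent for some cocycle representation $\theta$.
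\end{enumerate}
If they hold, then every absorbing $\theta$ works in \textup{(iii)}. If $\phi$ is absorbing, they are also equivalent to
\begin{enumerate}[resume]
\item $\phi\sexp\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:KK} is (i)$\Leftrightarrow$(ii). For (ii)$\Rightarrow$(iii), apply Theorem \ref{thm:core} with $\theta=\lambda^\infty$ or with any absorbing $\theta$. The implication (iii)$\Rightarrow$(iv) is trivial. A path as in (iv) gives a norm homotopy from $\phi\oplus\theta$ to $\psi\oplus\theta$, so (ii) follows from Proposition \ref{prop:norm}. The last assertion is Corollary \ref{cor:class}.
\end{proof}

We now drop the assumption that the pair is anchored and prove Theorem \ref{C}.

\begin{theorem}\label{thm:proper}
In the setting of Theorem \ref{thm:main}, suppose that $X$ is compact.
\begin{enumerate}
\item If $A,\phi,\psi$ are unital and $\phi$ is unitally absorbing, then $\phi$ and $\psi$ are properly asymptotically unitarily equivalent if and only if $[\phi,\psi]=0$ in $KK^\IG(A,B)$.
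\item If $\phi$ is absorbing, then $\phi$ and $\psi$ are properly asymptotically unitarily equivalent if and only if $[\phi^+,\psi^+]=0$ in $KK^\IG(A^+,B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Cocycle representations of $A$ are the same as unital ones of $A^+$, so (ii) follows from (i). For (i), let $\FC$ be the class of unital cocycle representations.

If $u_t$ witnesses the equivalence, then $\psi$ is norm homotopic to $\ad(u_0)\circ\phi$. So $[\phi,\psi]=[\phi,\ad(u_0)\circ\phi]$. The latter cycle is unitarily equivalent to a compact perturbation of a degenerate one, and its class is zero.

Conversely, suppose $[\phi,\psi]=0$, and take unital $\Pi^0,\Pi^1$ and $T$ from Lemma \ref{lem:T}. As $X$ is compact, $T\in\CM(B[0,1]\otimes\CK)$ is unitary modulo compacts. Its index in $K_0(B[0,1])\cong K_0(B)$ vanishes, because $T_0$ is unitary. Stable multiplier algebras have trivial $K$-theory, so $T$ has trivial $K_1$-class in the corona algebra. Add finitely many constant copies of $\phi$ to $\Pi^0$ and $\Pi^1$, and the identity to $T$. We may then assume that the image of $T$ in the corona algebra is connected to $\eins$, and hence lifts to a unitary $R$.

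Thus $(\Pi^0,\ad(R^*)\circ\Pi^1)$ is a Cuntz pair with fibres in $\FC$. Up to unitary equivalence, its end fibres are
\[
\big(\phi\oplus\kappa_0,\ \ad(w_0)\circ(\psi\oplus\kappa_0)\big)\qquad\text{and}\qquad\big(\rho,\ \ad(w_1)\circ\rho\big),
\]
where $\kappa_0,\rho\in\FC$ and $w_r=R_r^*T_r\equiv\eins$. By Lemma \ref{lem:straight}, there are $\kappa\in\FC$ and a unitary $w\equiv\eins$ such that $\phi\oplus\kappa$ is norm homotopic in $\FC$ to $\ad(w)\circ(\psi\oplus\kappa)$. Corollary \ref{cor:class} gives a path $h_t$ with
\[
\ad(w^*e^{ih_t})\circ(\phi\oplus\kappa)\to\psi\oplus\kappa.
\]
Apply Lemma \ref{lem:cancel} with $\kappa_t=\lambda=\kappa$ and $v_t=\eins$. The unitaries $W_tw^*e^{ih_t}W_t^*\equiv\eins$ asymptotically conjugate $\phi$ to $\psi$.
\end{proof}

\begin{example}
Theorem \ref{thm:proper}(ii) does cover pairs that are not anchored. Let $\IZ$ act on $B=C(\mathbb T)$ through complex conjugation on $\mathbb T$, and let $w\in\CU(\eins+B\otimes\CK)$ generate $K_1(B)$. For any $(\phi,\Iu)$, put $(\psi,\Iv)=\ad(w)\circ(\phi,\Iu)$. Then $[\Iv_1\Iu_1^*]=2[w]\ne0$ in $K_1(B)$. This class is a homotopy invariant that vanishes for degenerate pairs, so the pair is not anchored. In particular, the homotopies in \cite[Proposition 1.13 and Lemma 5.2]{GS} should be understood up to adding cocycle pairs. That is all their main theorem requires, and we have not used those two statements.
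\end{example}

It remains to prove that $\pi$ is optimal.

\begin{prop}\label{prop:lower}
Let $x$ be a bounded self-adjoint operator on a Hilbert space, and $e$ a rank one projection with $xe=0$. Then every compact self-adjoint operator $h$ satisfies
\[
\|h\|\ \ge\ \pi\big(1-\|e^{ih}xe^{-ih}-(x+e)\|\big).
\]
\end{prop}
\begin{proof}
Both sides are continuous in $h$, so assume that $h$ has finite rank. Put $u=e^{ih}$, $c=uxu^*-(x+e)$ and $\eps=\|c\|$. Suppose for a contradiction that $\|h\|+\pi\eps<\pi$. The operator $uxu^*-x=[u-\eins,x]u^*$ has finite rank and trace zero, so $\Tr(c)=-1$.

Let $z_r=\exp(2\pi i(x+e+rc))$ for $r\in[0,1]$. Then $z_0=e^{2\pi ix}$ and $z_1=uz_0u^*$. By Duhamel's formula, $r\mapsto z_r-z_0$ is continuously differentiable in trace norm, with
\[
\|z_r'\|\le2\pi\eps,\qquad\Tr(z_r'z_r^*)=2\pi i\Tr(c)=-2\pi i.
\]
The unitaries $w_r=z_ruz_0^*$ differ from $\eins$ by trace class operators, and they run from $w_0=z_0uz_0^*$ to $w_1=u$. Both endpoints have spectrum in the arc $\{e^{i\vartheta}:|\vartheta|\le\|h\|\}$. Each $w_r$ is joined to one of the endpoints by a path of length at most $\pi\eps$. Along a path of unitaries, the spectrum moves in arc length by at most the length of the path. Hence $-1$ is not in the spectrum of any $w_r$. For the principal logarithm we get
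\[
\tfrac{d}{dr}\Tr(\log w_r)=\Tr(w_r'w_r^*)=\Tr(z_r'z_r^*)=-2\pi i.
\]
But $\Tr(\log w_0)=\Tr(\log w_1)$, because $w_0$ and $w_1$ are unitarily equivalent. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:sharp}
Let a second-countable locally compact group $G$ act trivially on $A=C[0,1]$ and $B=\IC$. Equip $\ev_0,\ev_1:A\to\IC$ with the trivial cocycle. For every cocycle representation $\theta$, the pair $(\ev_0\oplus\theta,\ev_1\oplus\theta)$ is anchored and has trivial class in $KK^G(A,B)$. If $h_t$ are compact self-adjoint operators with $\ad(e^{ih_t})\circ(\ev_0\oplus\theta)\to\ev_1\oplus\theta$, then $\liminf_{t\to\infty}\|h_t\|\ge\pi$.
\end{cor}
\begin{proof}
The path $\ev_r\oplus\theta$ is a norm homotopy, which gives the first claim. For the second, apply Proposition \ref{prop:lower} to $x=0\oplus\theta(\id_{[0,1]})$ and $e=1\oplus0$.
\end{proof}

Taking $\theta$ absorbing completes the proof of Theorem \ref{A}.

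\begin{rem}
Products of exponentials do no better. A unitary joined to $\eins$ in $\CU(\eins+\CK)$ by a path of length $L<\pi$ equals $e^{ih}$ for a compact self-adjoint $h$ with $\|h\|\le L$. So $\pi$ is also the optimal bound for the exponential length of the conjugating unitaries.

The inequality in Proposition \ref{prop:lower} is itself attained. Take $x=\diag(0,\frac1n,\dots,\frac{n-1}n)$ on $\IC^n$, and let $e$ be the projection onto the first coordinate. A scalar multiple of the cyclic shift has a logarithm of norm $\pi(1-\frac1n)$, and it conjugates $x$ to an operator at distance $\frac1n$ from $x+e$.
\end{rem}

\end{document}
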